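\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{thm}[lemma]{Theorem}

\newcommand{\F}{\mathbb{F}}
\newcommand{\ra}{\rightarrow}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PPP}{\mathfrak{P}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\nrd}{\operatorname{nrd}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\begin{document}
\title[Regular Galois Groups]{Regular Galois Groups Via Shimura Curves and Dihedral Coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

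\begin{abstract}
We show that $PSL_2(\F_p)$ is the Galois group of a regular
extension of $\Q(t)$ for every prime $p$ outside an explicit set
of density $\frac{3}{2048}$, whose least element is $21121$.  The
theorems of Shih and Malle left a set of density $\frac{1}{16}$,
whose least element is $311$.  The new extensions come from twists
of Shimura curves, from a rigid triple, and from the cohomology of
dihedral coverings.  In an appendix we construct points of
infinite order on five families of twists of genus one.  As a
consequence, a conditional theorem of Clark holds unconditionally,
and for more primes.
\end{abstract}

\maketitle

\section{Introduction}
\noindent For a given finite group $G$, the Inverse Galois Problem
can be posed in three strengths.  One may ask for a single Galois
extension of $\Q$ with group $G$.  One may ask for infinitely many
linearly disjoint ones (``$G$ occurs infinitely often'').  Or one
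may ask for a Galois extension of $\Q(t)$ with group $G$ in which
$\Q$ is algebraically closed (``$G$ occurs regularly'').  By
Hilbert's irreducibility theorem, the third property implies the
second.  For the simple groups $PSL_2(\F_p)$, $p \geq 5$, only the
first is known in general.
\\ \\
Shih proved in 1974 that $PSL_2(\F_p)$ occurs regularly when one
of $2$, $3$, $7$ is a quadratic nonresidue modulo $p$ \cite{Shih},
and Malle added $5$ to this list \cite{Malle}.  The remaining
primes have density $\frac{1}{16}$, and we know of no earlier
regular realization for any of them.
\\ \indent
Shih's method is to twist a modular curve $X_0(N)$ of genus zero
by its Atkin-Lehner involution.  Serre observed that a twist which
is an elliptic curve of positive rank still makes $PSL_2(\F_p)$
occur infinitely often \cite[\S 5.4]{TGT}.  Clark pursued this in
\cite{Clark}.  His main result assumes that elliptic curves over
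$\Q$ of odd analytic rank have positive rank, and concludes that
$PSL_2(\F_p)$ occurs infinitely often if $p \equiv 1 \pmod 4$ and
$p$ is a nonresidue modulo $11$ or $19$.  Afterwards Zywina used a
particular elliptic surface to realize $PSL_2(\F_p)$ over $\Q$ for
every $p$ \cite{Zywina}.  His construction gives one number field
for each $p$, and so leaves the two stronger questions open.
\\ \\
In this paper we prove (Corollary \ref{main}) that
\emph{$PSL_2(\F_p)$ occurs regularly over $\Q$, except possibly
when $p$ satisfies all three of the conditions}
\begin{equation}
\label{left}
\begin{gathered}
p \equiv \pm 1 \pmod{480}, \qquad
\leg{7}{p} = \leg{11}{p} = \leg{13}{p} = 1, \\
p \equiv 1 \pmod 4 \quad \text{or} \quad \leg{23}{p} = 1.
\end{gathered}
\end{equation}
These primes have density $\frac{3}{2048}$.  We also prove, with
no hypothesis, that $PSL_2(\F_p)$ occurs infinitely often if $p
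\equiv 1 \pmod 4$ and $p$ is a nonresidue modulo one of $11$,
$13$, $17$, $19$, $29$, $31$, $37$ (Corollary \ref{often}).  We do
not settle either question for all $p$.
\\ \\
Throughout, $p \geq 5$ is prime and $p^* = (-1)^{\frac{p-1}{2}}p$.
We write $G_k$ for the absolute Galois group of a field $k$,
$\langle a,b \rangle$ for a quaternion algebra over $\Q$, and
$\det$ for the quadratic character of $PGL_2(\F_p)$ with kernel
$PSL_2(\F_p)$.

\section{Twists of Shimura Curves}
\noindent Let $B$ be an indefinite quaternion algebra over $\Q$ of
discriminant $D > 1$, let $N$ be squarefree and prime to $D$, and
let $X = X_0^D(N)_{/\Q}$ be the Shimura curve of an Eichler order
$\OO \subset B$ of level $N$.  Let $W = \{w_m : m \mid DN\}$ be
its Atkin-Lehner group, and put $X^* = X/W$.  Suppose that $p
\nmid DN$ and that
\[ W_p = \left\{ w_m : \leg{m}{p} = 1 \right\} \]
has index $2$ in $W$.  Then $C = X/W_p$ is a double covering of
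$X^*$, with covering involution $w$.  We denote by $C(D,N,p)$ the
twist of $C$ by $w$ and $\Q(\sqrt{p^*})/\Q$.  Shih's theorem
\cite[Theorem 8]{Shih} carries over to this setting.

\begin{thm}
\label{cover}
There is a geometrically connected Galois covering $Y \ra
C(D,N,p)$, defined over $\Q$, with group $PSL_2(\F_p)$.
\end{thm}
\noindent Proof: For a compact open subgroup $U'$ of $(B \otimes
\A_f)^{\times}/\A_f^{\times}$, let $S(U')_{/\Q}$ be the canonical
model of level $U'$.  We use two standard facts \cite{Deligne}.
First, if $U'$ is normal in $U$, then $S(U') \ra S(U)$ is Galois
over $\Q$ with group $U/U'$.  Second, $S(U')$ is irreducible over
$\Q$, and its field of constants corresponds by class field theory
to $\A_f^{\times}/\Q_{>0} \A_f^{\times 2} \nrd(U')$.
\\ \indent
Take $U = \prod_q U_q$, where $U_q$ is the normalizer of $\OO
\otimes \Z_q$ modulo scalars.  Then $S(U) = X^*$, and $U$ maps
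onto both $PGL_2(\F_p)$ and $W$.  Let $\eta$ and $\eta'$ be the
quadratic characters of $U$ coming from $\det$ and from $W/W_p$,
so that $S(\ker \eta') = C$.  The idele class character $\chi$ of
$\Q(\sqrt{p^*})$ is the Legendre symbol on $\Z_p^{\times}$.  At $q
\neq p$ it is unramified and takes the value $(\frac{q}{p})$ on a
uniformizer.  Hence $\eta\eta' = \chi \circ \nrd$ on $U$, and so
$S(\ker \eta\eta') = X^* \otimes \Q(\sqrt{p^*})$.  The third
double covering $S(\ker \eta)$ of $X^*$ is therefore $C(D,N,p)$.
\\ \indent
Let $U(p)$ be the kernel of $U \ra PGL_2(\F_p)$ and $Y = S(U(p))$.
Then $Y$ is Galois over $C(D,N,p)$ with group $PSL_2(\F_p)$.  Its
field of constants is a compositum of quadratic fields unramified
at all primes other than $p$, so lies in $\Q(\sqrt{p^*})$.  But
$U(p)$ contains $U_q$ for every $q \mid DN$, and $\chi \circ \nrd$
is nontrivial on one of these.  So the field of constants is $\Q$.
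\qed
\\ \\
To find points on the twists we need the following known facts;
see \cite{Ogg} and \cite[Appendix]{GR}.

\begin{prop}
\label{CM}
a) Let $K$ be an imaginary quadratic field, with Hilbert class
field $H$ and class group $\Cl = \Gal(H/K)$.  Then $X$ has points
with CM by the maximal order of $K$ if and only if no prime factor
of $D$ splits in $K$ and no prime factor of $N$ is inert in $K$.
These points are $H$-rational, and $\Cl$ acts freely on them.  If
$q \mid DN$ ramifies in $K$, then $w_q$ acts on them as the class
of the prime above $q$.  The group generated by the other $w_q$
permutes the $\Cl$-orbits simply transitively. \\
b) If $D$ is even and $m > 1$, the fixed points of $w_m$ are the
points with CM by the maximal order of $\Q(\sqrt{-m})$, together
with those with CM by $\Z[\sqrt{-1}]$ when $m = 2$.
\end{prop}
\noindent Thus the images in $X^*$ of the points in a) are
permuted simply transitively by $\Cl/\Cl_0$, where $\Cl_0$ is
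generated by the ramified primes dividing $DN$.  For the fields in
b), $\Cl_0 = \Cl[2]$.
\\ \indent
In each row of the table below, $DN$ has one prime factor $\ell >
3$.  We suppose that $(\frac{2}{p}) = (\frac{3}{p}) = 1$ and
$(\frac{\ell}{p}) = -1$, so that $W_p = \{w_m : \ell \nmid m\}$.
The total number $f$ of fixed points of the nontrivial elements of
$W_p$ comes from Proposition \ref{CM}, and the genus of $C$ from
$2g(X) - 2 = \# W_p \cdot (2g(C)-2) + f$.  The branch points of $C
\ra X^*$ are the images of the fixed points of the $w_m$ with
$\ell \mid m$.  We list each $m$ that contributes, followed in
parentheses by the class number of $\Q(\sqrt{-m})$.  An entry in
the fifth column gives one rational branch point.  An entry in the
sixth gives a Galois orbit of two or three branch points.
\[
\begin{array}{c|c|c|c|l|l}
(D,N) & g(X) & f & g(C) & \text{rational} & \text{irrational} \\
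\hline
(22,1) & 0 & 2 & 0 & 11\ (1), \ \ 22\ (2) & \\
(6,13) & 1 & 8 & 0 & 13\ (2), \ \ 78\ (4) & \\
(46,1) & 1 & 4 & 0 & & 46\ (4) \\
(6,17) & 3 & 4 & 1 & 51\ (2), \ \ 102\ (4) & 34\ (4) \\
(6,19) & 3 & 4 & 1 & 19\ (1), \ \ 57\ (4) & 114\ (8) \\
(6,29) & 5 & 8 & 1 & 58\ (2) & 174\ (12) \\
(6,31) & 5 & 8 & 1 & 93\ (4) & 186\ (12) \\
(6,37) & 5 & 8 & 1 & 37\ (2) & 222\ (12)
\end{array}
\]
The rows of genus one are treated in the Appendix.  Those of genus
zero give:

\begin{thm}
\label{shimura}
$PSL_2(\F_p)$ occurs regularly over $\Q$ in each of the following
cases: \\
$\bullet$ $(\frac{11}{p}) = -1$ or $(\frac{13}{p}) = -1$; \\
$\bullet$ $p \equiv -1 \pmod 4$ and $(\frac{23}{p}) = -1$.
\end{thm}
\noindent Proof: By Shih's theorem we may assume $(\frac{2}{p}) =
(\frac{3}{p}) = 1$.  By Theorem \ref{cover} it is then enough to
find a rational point on the genus zero curve $C(22,1,p)$,
$C(6,13,p)$ or $C(46,1,p)$, according as $\ell = 11$, $13$ or
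$23$.  In the first two cases $w$ has a rational fixed point on
$C$, and such a point is rational on every twist by $w$.
\\ \indent
By \cite[Table 1]{GR}, $X_0^{46}(1)$ is the curve $y^2 = -x^4 +
45x^2 - 512$, with $w_2(x,y) = (-x,y)$ and $w_{46}(x,y) = (x,-y)$.
Put $u = x^2$.  Since $p^* = -p$, the curve $C(46,1,p)$ is the
conic
\[ p\,(2y)^2 = (2u-45)^2 + 23. \]
The algebra $\langle -23,p \rangle$ is split at $\infty$, at $2$
because $-23 \equiv 1 \pmod 8$, and at $p$ and $23$ because
$(\frac{p}{23}) = (\frac{-23}{p}) = 1$.  So the conic has a
rational point. \qed

\section{A Rigid Triple}
\noindent A $PGL_2(\F_p)$-covering of $\PP^1$ with three branch
points is a $PSL_2(\F_p)$-covering of a conic.  This is a familiar
source of regular extensions \cite{TGT}, \cite{Malle0}, provided
the conic has a rational point.  In the following case the branch
points do not supply one, and we obtain it from a decomposition
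group instead.

\begin{thm}
\label{triple}
If $p \equiv \pm 9 \pmod{20}$, then $PSL_2(\F_p)$ occurs regularly
over $\Q$.
\end{thm}
\noindent Proof: Put $G = PGL_2(\F_p)$.  Let $\zeta \in \F_{p^2}$
have order $20$, and put $x = \zeta + \zeta^{-1}$, $y = \zeta^3 +
\zeta^{-3}$ and $\omega = \zeta^4$.  Then
\begin{equation}
\label{xy}
x^p = -x, \quad y^p = -y, \quad x^2 + y^2 = 5, \quad
xy = \omega - \omega^2 - \omega^3 + \omega^4.
\end{equation}
In particular $x^2$ and $y^2$ are nonsquares in $\F_p$.
\\ \\
\emph{Step 1: the covering.}  There are $A_1, A_2, A_3 \in
SL_2(\overline{\F}_p)$ with product $1$ and traces $x,y,0$.
Because $x^2 + y^2 \neq 4$, they generate an irreducible group and
are unique up to simultaneous conjugation \cite{Macbeath}.  Let
$\theta = \tr^2/\det$, a function on $PGL_2$ computed from any
representing matrix.  Consider the triples $(a_1,a_2,a_3)$ in
$PGL_2(\overline{\F}_p)$ with product $1$ on which $\theta$ takes
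the values $x^2,y^2,0$.  Each has a unique lift $(A_1,A_2,A_3)$ as
above.  So by Schur's lemma $PGL_2(\overline{\F}_p)$ permutes them
simply transitively.  They form a Frobenius-stable set, so by
Lang's theorem one of them lies in $G^3$, and $G$ permutes those
in $G^3$ simply transitively.  Fix such a triple.  Its lift lies
in $SL_2(\F_{p^2})$.
\\ \indent
The elements $a_1, a_2$ have order $10$, and they lie outside
$PSL_2(\F_p)$ because $x^2,y^2$ are nonsquares.  Hence $a_3$ is an
involution in $PSL_2(\F_p)$.  Moreover $a_1,a_2$ do not commute
and have no common fixed point on $\PP^1(\overline{\F}_p)$.  The
group they generate is thus not reducible, dihedral, or isomorphic
to a subgroup of $S_5$.  By Dickson's classification it is $G$.
\\ \indent
So the classes of $a_1,a_2,a_3$ form a rigid triple in $G$.
Elements of $G$ with the same value $\theta \neq 0,4$ are
conjugate.  Therefore raising to a power $u$ prime to $\# G$ fixes
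the first two classes if $(\frac{u}{5}) = 1$ and exchanges them
otherwise.  By the rigidity criterion \cite[Ch. 3]{Volklein} there
is a regular $G$-extension of $\Q(t)$ branched at $\sqrt 5, -\sqrt
5, \infty$, with these inertia classes.  The fixed field of
$PSL_2(\F_p)$ is the function field of a conic
\[ z^2 = e\,(t^2-5), \qquad e \in \Q^{\times}. \]
We must show that $\langle e,5 \rangle$ is split.
\\ \\
\emph{Step 2: the decomposition group at $\infty$.}  Let $\rho$ be
the corresponding homomorphism from the fundamental group of
$\PP^1_{\Q} \setminus \{\pm\sqrt 5,\infty\}$ to $G$.  The
geometric fundamental group $\pi$ has inertia generators
$\gamma_i$ with the single relation $\gamma_1\gamma_2\gamma_3 =
1$, and we may assume $\rho(\gamma_i) = a_i$.  Puiseux expansion
in $1/t$ lifts $G_{\Q}$ to a subgroup of the fundamental group,
with $\sigma\gamma_3\sigma^{-1} = \gamma_3^u$ for $\sigma \in
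G_{\Q}$; here $u$ is the cyclotomic character of $\sigma$.  Thus
$\rho$ maps $G_{\Q}$ to the centralizer $Z$ of $a_3$.  Looking at
the points of the conic above $\infty$, we see that $\det \rho$ is
the character of $\Q(\sqrt e)$ on $G_{\Q}$.
\\ \indent
The group $Z$ is dihedral.  Its rotation subgroup $Z^0$ is the
Cartan subgroup containing $a_3$, a cyclic group on which $\det$
is nontrivial.  As $\det a_3 = 1$, the order of $Z^0$ is divisible
by $4$.  A matrix representing an element of $Z$ commutes with
$A_3$ if the element is in $Z^0$, and anticommutes with it
otherwise.
\\ \indent
Define $\tilde\rho: \pi \ra SL_2(\F_{p^2})$ by $\gamma_i \mapsto
A_i$, and let the matrix $M$ represent $\rho(\sigma)$.  There is a
character $\epsilon: \pi \ra \{\pm 1\}$ with
\[ \tilde\rho(\sigma\gamma\sigma^{-1}) =
\epsilon(\gamma)\, M \tilde\rho(\gamma) M^{-1}. \]
Now $\sigma\gamma_1\sigma^{-1}$ and $\sigma\gamma_2\sigma^{-1}$
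are conjugate in $\pi$ to $\gamma_1^u$ and $\gamma_2^u$, in some
order.  Taking traces and using the Gauss sum in (\ref{xy}), we
get
\[ \epsilon(\gamma_1)\epsilon(\gamma_2)\, xy = \tr(A_1^u)\tr(A_2^u) =
\leg{u}{5} xy. \]
So $\epsilon(\gamma_3) = (\frac{u}{5})$.  Since $A_3^2 = -1$, this
gives
\[ MA_3M^{-1} = \leg{u}{5} A_3^u = (-1)^{\frac{u-1}{2}} \leg{u}{5} A_3. \]
In other words, $G_{\Q} \ra Z/Z^0$ is the character of
$\Q(\sqrt{-5})$.
\\ \\
\emph{Step 3: the conic.}  The quotient $Z/(Z^0)^4$ is dihedral of
order $8$.  It has two quadratic characters which are nontrivial
on the rotations, and on $G_{\Q}$ they correspond to $\Q(\sqrt e)$
and $\Q(\sqrt{-5e})$.  Their cup product vanishes, since they are
the two superdiagonal entries when the dihedral group is written
as the $3 \times 3$ unipotent group over $\F_2$.  So $\langle
e,-5e \rangle$ is split.  As $\langle e,-e \rangle$ is split, so
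is $\langle e,5 \rangle$. \qed

\section{Twists of Dihedral Coverings}
\noindent In this section $n$ is $8$ or $16$, and
\begin{equation}
\label{n}
p \equiv \pm 1 \pmod n, \qquad p \not\equiv \pm 1 \pmod{2n}.
\end{equation}
The outer automorphism of a dihedral group which exchanges its two
classes of reflections will take the place of the Atkin-Lehner
involution.
\\ \\
Let $k$ be a field of characteristic zero, $\psi: E' \ra E$ a
$2$-isogeny of elliptic curves over $k$, and $P \neq O$ a point of
$E(k)$.  Let $\delta: E(k)/\psi E'(k) \ra k^{\times}/k^{\times 2}$
be the descent homomorphism, so that the points of $\psi^{-1}(P)$
generate $k(\sqrt{\delta(P)})$.  We call a class
\[ \lambda \in H^1((E \setminus \{O,P\})_{\overline k}, \Z/n\Z) \]
\emph{admissible} if it is ramified at $P$, its reduction modulo
$2$ is the class of the covering $\psi$, and $G_k$ preserves the
set $\{\pm \lambda\}$.

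\begin{prop}
\label{rep}
An admissible class gives a homomorphism $\rho: G_k \ra
PGL_2(\F_p)$, compatible with extension of $k$, with the following
properties. \\
a) $\det \rho$ is the character of $k(\sqrt{p^*\delta(P)})$. \\
b) Suppose that $k$ is a finite solvable Galois extension of the
rational function field $\C(t_1,\ldots,t_4)$, that $E$ is $y^2 =
\prod (x-t_i)$, and that $O$, $P$ are the points at infinity.
Then the image of $\rho$ contains $PSL_2(\F_p)$.
\end{prop}
\noindent Proof: By (\ref{n}) there is a nondegenerate quadratic
plane $V$ over $\F_p$ such that the Sylow $2$-subgroup of the
cyclic group $SO(V)$ has order $n$.  A Sylow $2$-subgroup $\Delta$
of $O(V)$ is then dihedral of order $2n$.  The spinor norm of the
reflection in a vector is the square class of the value of the
form on that vector.  Both square classes occur, so the spinor
norm is nontrivial on $SO(V)$, hence on its Sylow $2$-subgroup.
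Thus the two conjugacy classes of reflections in $\Delta$ have
different spinor norms.
\\ \indent
The involution $\iota: Z \mapsto P - Z$ of $E$ has quotient
$\PP^1_{/k}$; let $\infty$ be the image of $O$ and $P$.  It acts
by $-1$ on the first cohomology of $E \setminus \{O,P\}$, since
the $2$-adic cohomology is torsion-free and that of the quotient
$\A^1$ vanishes.  It also has fixed points.  So the connected
cyclic covering $\tilde E \ra E_{\overline k}$ defined by
$\lambda$ is Galois over $\PP^1$ with dihedral group, which we
identify with $\Delta$.  The inertia is generated by reflections
at the four branch points of $E \ra \PP^1$, and by a nontrivial
rotation at $\infty$.  That rotation is a square in $\Delta$
because $\psi$ is unramified.  Since the inertia generates
$\Delta$, both classes of reflections occur.
\\ \indent
Let $\Pi$ be the fundamental group over $k$ of the complement of
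these five points, $\pi$ its geometric part, and $\phi: \pi \ra
\Delta \subset O(V)$ the monodromy.  The representation $\phi$ is
absolutely irreducible, and its isomorphism class depends only on
$\pm\lambda$.  So for each $g \in \Pi$ there is an $M_g \in
GL(V)$, unique up to scalars, with
\[ \phi(g\gamma g^{-1}) = M_g\phi(\gamma)M_g^{-1} \qquad (\gamma \in \pi). \]
By Schur's lemma $M_g$ multiplies the quadratic form by a scalar
$\nu(g)$.
\\ \indent
Let $\HH \subset H^1(\pi,V)$ be the subspace of classes vanishing
on all the inertia groups.  Choose standard free generators
$\gamma_1,\ldots,\gamma_4$ of $\pi$ at the finite branch points,
put $s_i = \phi(\gamma_i)$, and arrange that $s_2$, $s_3$ are not
conjugate.  The rotation $s_1s_2s_3s_4$ has no nonzero fixed
vector.  So $\HH$ is identified with the space of cocycles $c$
such that $c(\gamma_i)$ lies on the line $(1-s_i)V$ and
\[ c(\gamma_1\gamma_2\gamma_3\gamma_4) = c(\gamma_1) + s_1c(\gamma_2)
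+ s_1s_2c(\gamma_3) + s_1s_2s_3c(\gamma_4) = 0. \]
As $s_2 \neq s_3$, the two middle terms range over independent
lines.  Hence $\dim \HH = 2$, with coordinates $c(\gamma_1)$ and
$c(\gamma_4)$.  Let $g \in \Pi$ send the class of $c$ to that of
$\gamma \mapsto M_g c(g^{-1}\gamma g)$.  This projective action is
trivial on $\pi$, and defines $\rho: G_k \ra PGL(\HH)$.
\\ \\
a) Since $p \nmid \#\Delta$, we have $\HH = (H^1(\tilde E,\F_p)
\otimes V)^{\Delta}$, where $\tilde E$ is taken smooth and
projective.  Cup product and the bilinear form on $V$ give a
perfect alternating pairing $\HH \times \HH \ra \F_p(-1)$.  So the
determinant of $g$ on $\HH$ is $\nu(g)$ divided by the mod $p$
cyclotomic character of $g$.  Modulo squares, the cyclotomic
character is the character of $k(\sqrt{p^*})$.
\\ \indent
Conjugation by $M_g$ multiplies the spinor norm of a reflection by
$\nu(g)$.  So $\nu(g)$ is a nonsquare exactly when $g$ exchanges
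the two classes of reflections in $\Delta$.  The abelianization of
$\Delta$ is the geometric Galois group of $E' \ra E \ra \PP^1$.
In it the two classes become the two lifts $Z \mapsto Q - Z$ of
$\iota$, where $Q \in \psi^{-1}(P)$.  Thus $\nu$ modulo squares is
the character of $k(\sqrt{\delta(P)})$, and a) follows.
\\ \\
b) The absolute Galois group of $\C(t_1,\ldots,t_4)$ acts on
$\pi$, up to inner automorphisms, through its surjection onto the
profinite completion of the pure braid group.  Let $k' \subset k$
be the fixed field of the stabilizer of $\pm\lambda$, so that
$\rho$ is defined on $G_{k'}$.
\\ \indent
Put $\beta = \gamma_1\gamma_2\gamma_3$.  Then $s = \phi(\beta)$ is
a reflection, and $s \neq s_4$.  Consider the pure braid which
conjugates $\gamma_1,\gamma_2,\gamma_3$ by $\beta^2$ and fixes
$\gamma_4$.  It preserves $\phi$, because $s^2 = 1$.  It leaves
$c(\gamma_4)$ unchanged, and for $i \leq 3$ it adds
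$(1-s_i)c(\beta^2)$ to $c(\gamma_i)$, where
\[ c(\beta^2) = (1+s)c(\beta) = -(1+s)c(\gamma_4). \]
This vector is nonzero if $c(\gamma_4) \neq 0$, and then it is not
fixed by both $s_2$ and $s_3$.  So the braid acts on $\HH$ as a
nontrivial transvection fixing the line $c(\gamma_4) = 0$.  In the
same way $\gamma_2\gamma_3\gamma_4$ yields a nontrivial
transvection fixing the line $c(\gamma_1) = 0$.  These two
generate $SL_2(\F_p)$, so $\rho(G_{k'}) \supset PSL_2(\F_p)$.  As
$PSL_2(\F_p)$ is perfect, the inclusion persists over the solvable
extension $k$. \qed

\begin{thm}
\label{dihedral}
If $p \equiv \pm 7 \pmod{16}$ or $p \equiv \pm 15 \pmod{32}$, then
$PSL_2(\F_p)$ occurs regularly over $\Q$.
\end{thm}
\noindent Proof: The hypothesis is (\ref{n}), with $n = 8$ or $n =
16$.  Let $L = \Q(\zeta_n + \zeta_n^{-1})$.  Its Galois group is
cyclic of order $n/4$, generated by the automorphism $\sigma$
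induced by $\zeta_n \mapsto \zeta_n^5$.  There is an $\alpha \in
L$ with
\[ N_{L/\Q}(\alpha) = p^* \quad (n = 8), \qquad
N_{L/\Q}(\alpha) = 2p^* \quad (n = 16). \]
Indeed, $p$ and $\infty$ split completely in $L$, and $L$ is
unramified outside $2$.  So these numbers are local norms away
from $2$, hence at $2$ by reciprocity, and Hasse's norm theorem
applies.
\\ \indent
Let $k = \Q(z_1,\ldots,z_{n/4})$ be a rational function field, and
let $\eta = \sum z_j\omega_j \in Lk$, where the $\omega_j$ are a
basis of $L$.  Put $\xi_i = \sigma^i(\alpha\eta^2)$ for $0 \leq i
< n/4$.  The $\xi_i$ are algebraically independent, and their
product is $N_{L/\Q}(\alpha)$ times a square in $k$.
\\ \\
\emph{Step 1: an elliptic curve.}  We construct $E: v^2 =
u(u^2+au+b)$ over $k$, a point $T \in E(k)$ of order $n/4$ with
$\frac{n}{8}T = (0,0)$, and a point $R \in E(Lk)$, such that
\begin{equation}
\label{RT}
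\sigma R = R + T, \qquad \delta(T) = p^*.
\end{equation}
Here $\psi$ is dual to the isogeny $\psi': E \ra E'$ with kernel
$\{O,(0,0)\}$.  Thus $\delta(u,v) = u$ for $u \neq 0$, and
$\delta(0,0) = b$.
\\ \indent
For $n = 8$ take
\[ a = 2 - \xi_0 - \xi_1, \quad b = \xi_0\xi_1, \quad T = (0,0),
\quad R = (\xi_0,\sqrt 2\,\xi_0). \]
Translation by $T$ is $(u,v) \mapsto (b/u,-bv/u^2)$, and
(\ref{RT}) follows.
\\ \indent
For $n = 16$ put
\[ x_0 = \frac{\xi_0-\xi_2}{\xi_0+\xi_2}, \quad
y_0 = \frac{\xi_1-\xi_3}{\xi_1+\xi_3}, \quad
d = \frac{x_0^2+y_0^2-1}{x_0^2y_0^2}. \]
Then $\sigma(x_0,y_0) = (y_0,-x_0)$, so $d \in k$.  Let $E$ be the
Edwards curve $x^2+y^2 = 1+dx^2y^2$ with origin $(0,1)$, and take
$T = (1,0)$ and $R = (x_0,y_0)$.  Translation by $T$ is $(x,y)
\mapsto (y,-x)$ \cite{BL}, so $\sigma R = R+T$.  The substitution
$u = (1-d)\frac{1+y}{1-y}$, $v = \frac{2u}{x}$ gives
\[ v^2 = u\,(u^2 + 2(1+d)u + (1-d)^2), \qquad T = (1-d,\,2(1-d)). \]
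Therefore
\[ \delta(T) = 1-d = \frac{(1-x_0^2)(1-y_0^2)}{x_0^2y_0^2} =
\frac{16\,\xi_0\xi_1\xi_2\xi_3}{(\xi_0-\xi_2)^2(\xi_1-\xi_3)^2}. \]
Since $\sigma$ negates both $(\xi_0-\xi_2)(\xi_1-\xi_3)$ and
$\sqrt 2$, the last denominator is twice a square in $k$.  This
proves (\ref{RT}).
\\ \indent
In both cases put $P = 4R - T$.  The point $\psi'(2R)$ is
$k$-rational, because $\psi'(2T) = O$.  So $4R \in \psi E'(k)$,
whence $P \in E(k)$ and $\delta(P) = \delta(T) = p^*$.  In
particular $P \neq O$.
\\ \\
\emph{Step 2: an admissible class.}  As $nR - \frac{n}{4}P =
\frac{n}{4}T = O$, there is a function $f_R$ on $E_{\overline k}$
with divisor
\[ n(R) - \tfrac{n}{4}(P) - \tfrac{3n}{4}(O). \]
Let $\kappa_R \in H^1((E \setminus \{O,P\})_{\overline k},\mu_n)$
be its Kummer class.  It is ramified at $P$.  The divisor
$\frac{1}{2}\dv f_R$ sums to $\frac{n}{8}T = (0,0)$, so
$\sqrt{f_R}$ defines the same covering as $\sqrt u$, namely
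$\psi$.
\\ \indent
Replacing $R$ by $R+T$ does not change $P$, and
\[ \dv(f_R^5/f_{R+T}) = n\,\bigl(5(R) - (R+T) - (P) - 3(O)\bigr). \]
The divisor in parentheses is principal, so $\kappa_{R+T} =
5\kappa_R$.  By iteration, $\kappa_{R+iT} = 5^i\kappa_R$.  Let
$\lambda$ be the image of $\kappa_R$ under an isomorphism $\mu_n
\cong \Z/n\Z$ over $\overline k$.  Any $g \in G_k$ acts on $\mu_n$
by $\pm 5^i$ for some $i$.  It then acts on $L$ as $\sigma^i$, so
$g\kappa_R = \kappa_{R+iT} = 5^i\kappa_R$ and
\[ g\lambda = (\pm 5^i)^{-1}5^i\lambda = \pm\lambda. \]
Thus $\lambda$ is admissible.  By Proposition \ref{rep}a), the
resulting $\rho$ maps $G_k$ into $PSL_2(\F_p)$.
\\ \\
\emph{Step 3: the image.}  Let $k_1$ be $\C(\xi_0,\xi_1)$ if $n =
8$ and $\C(x_0,y_0)$ if $n = 16$.  The triple $(E,T,R)$, and with
it $\rho$, is defined over $k_1$.
\\ \indent
Now start instead from the pair $(E,P)$ of Proposition
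\ref{rep}b).  Adjoining to $\C(t_1,\ldots,t_4)$ the $16$-torsion
and the points dividing $P$ by $4$ gives a solvable Galois
extension $k_2$.  Choose in $E(k_2)$ a point $T$ of order $n/4$
and a point $R$ with $4R = P+T$.  This triple can be put in the
form of Step 1 over $k_2$: move $\frac{n}{8}T$ to $(0,0)$, and
rescale so that $v/u = \sqrt 2$ at $R$ if $n = 8$, or $v/u = 2$ at
$T$ if $n = 16$.  The two parameters so obtained are algebraically
independent over $\C$, because the pair $(E,P)$ has two moduli.
Hence there is an embedding $k_1 \ra k_2$ carrying one triple to
the other.  By Proposition \ref{rep}b), $\rho(G_{k_1}) \supset
\rho(G_{k_2}) \supset PSL_2(\F_p)$.
\\ \indent
The field $\C(z_1,\ldots,z_{n/4})$ is obtained from $k_1$ by a
purely transcendental extension followed by the adjunction of the
$\sqrt{\xi_i}$.  So the image of $\rho$ over this field still
contains $PSL_2(\F_p)$.  With Step 2, this shows that $\rho$ cuts
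out an extension of $k$ with group $PSL_2(\F_p)$ which is regular
over $\Q$.  By Bertini's theorem, its restriction to a
sufficiently general rational line is a regular extension of
$\Q(t)$ with the same group. \qed
\\ \\
Together, the three constructions give our main result.

\begin{cor}
\label{main}
$PSL_2(\F_p)$ occurs regularly over $\Q$ for every prime $p \geq
5$ which fails one of the conditions (\ref{left}).  These primes
have density $\frac{2045}{2048}$.
\end{cor}
\noindent Proof: Suppose that $PSL_2(\F_p)$ does not occur
regularly.  By the theorems of Shih and Malle, $(\frac{7}{p}) = 1$
and $p \equiv \pm 1$ modulo each of $8$, $12$ and $5$.  Theorem
\ref{triple} then gives $p \equiv \pm 1 \pmod{20}$, and Theorem
\ref{dihedral} gives $p \equiv \pm 1 \pmod{32}$.  The signs modulo
$12$, $20$ and $32$ are all that of $p$ modulo $4$, so $p \equiv
\pm 1 \pmod{480}$.  The remaining conditions follow from Theorem
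\ref{shimura}.  By Dirichlet's theorem, the primes satisfying
(\ref{left}) have density $\frac{2}{128} \cdot \frac{1}{8} \cdot
\frac{3}{4} = \frac{3}{2048}$. \qed

\section{Examples}
\noindent Example 1: The least prime not covered by Shih and Malle
is $311$.  We have $(\frac{11}{311}) = -1$, $311 \equiv -9
\pmod{20}$ and $311 \equiv 7 \pmod{16}$, so each of the three
constructions applies.
\\ \\
Example 2: The primes $1009$, $4079$ and $5591$ are treated in
\cite{Clark} by computations on individual elliptic curves.  Since
$1009 \equiv 9$ and $5591 \equiv -9 \pmod{20}$, while $4079 \equiv
15 \pmod{32}$, all three groups occur regularly.
\\ \\
Example 3: $PSL_2(\F_p)$ occurs regularly for every prime $5 \leq
p < 21121$.  Indeed, if $p$ satisfies (\ref{left}), then $p^* = 1
+ 480j$ with
\begin{gather*}
j \equiv 0,2,6 \pmod 7, \qquad j \equiv 0,2,5,9,10 \pmod{11}, \\
j \equiv 0,2,4,5,10,11 \pmod{13}.
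\end{gather*}
The solutions with $0 < |j| \leq 44$ are $j = 2, 13, -22, -28,
-35, -42, 44$.  The corresponding values of $|1+480j|$ are
\[ 31^2, \quad 79^2, \quad 10559, \quad 89 \cdot 151, \quad
107 \cdot 157, \quad 19 \cdot 1061, \quad 21121. \]
Finally, $10559 \equiv -1 \pmod 4$ and $(\frac{23}{10559}) = -1$.
The prime $21121$ does satisfy (\ref{left}).  It is a nonresidue
modulo $19$, so $PSL_2(\F_{21121})$ at least occurs infinitely
often, by Corollary \ref{often}.

\section{Some Remarks}
\noindent One would like to have $PSL_2(\F_p)$ regularly for every
$p$, and we have not achieved this.  Proposition \ref{rep} and its
proof are valid for every power $n \geq 8$ of $2$, and every $p
\equiv \pm 1 \pmod 8$ satisfies (\ref{n}) for one such $n$.  The
obstacle is the supply of admissible classes.  Over a regular
extension of $\Q$, the stability of $\pm\lambda$ forces the
monodromy of $\lambda$ at $P$ to have order dividing $4$.  Then
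$\lambda$ is unramified modulo $n/4$, so $E$ has a rational cyclic
subgroup of order $n/4$.  Over a rational function field this
bounds $n$.
\\ \\
Several of our tools come from earlier work.  The use of rational
Atkin-Lehner fixed points in Theorem \ref{shimura} follows
\cite{Clark}, and local and global points on twists of Shimura
curves are studied in \cite{Clark2} and \cite{Stankewicz}.  Three
point coverings with groups $PSL_2$ and $PGL_2$ are treated at
length in \cite{CV}.  The computation of $\epsilon$ in Section 3
is a form of the lifting invariant of Fried and Serre.  Dihedral
coverings were used to produce real multiplication by Mestre
\cite{Mestre} and Ellenberg \cite{Ellenberg}, and the braid action
on $\HH$ is a special case of the theory in \cite{DW}.  The idea
of taking a trace of odd degree, used in the Appendix, goes back
to Heegner and Birch \cite{Birch}.
\\ \\
There is now another approach to the hypothesis in Clark's
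theorem.  The results of \cite[\S 2]{MR} show that the relevant
twists of $X_0(11)$ and $X_0(19)$ have $2$-Selmer rank one, so the
$2$-converse theorem announced in \cite{OpenAI} would give them
rank one.  This does not yield regular extensions, and we make no
use of it.

\section*{Appendix: Rational Points on $C(6,\ell,p)$}
\noindent We now treat the five rows of genus one in the table of
Section 2.

\begin{thm}
\label{rank}
Let $\ell \in \{17, 19, 29, 31, 37\}$, and let $p \equiv 1
\pmod{24}$ be a prime with $(\frac{\ell}{p}) = -1$.  Then
$C(6,\ell,p)$ is an elliptic curve of positive rank over $\Q$.
\end{thm}
\noindent Proof: Take a rational fixed point $O$ of $w$ as the
origin of $C$.  Then $w = -1$, and $C(6,\ell,p)$ is the quadratic
twist of $C$ by $p$.  Let $\chi$ be the character of $\Q(\sqrt
p)$.  We need a point of infinite order on $C$ on which $G_{\Q}$
acts through $\chi$.  Put
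\[ m = 51, \ 19, \ 58, \ 186, \ 37 \quad \text{for} \quad
\ell = 17, \ 19, \ 29, \ 31, \ 37 \]
respectively, and apply Proposition \ref{CM} to $K =
\Q(\sqrt{-mp})$.  Neither $2$ nor $3$ splits in $K$, and $\ell$
ramifies, so $X$ has points with CM by the maximal order of $K$.
\\ \\
\emph{Step 1: the class group.}  The ramified primes generate
$\Cl[2]$, and the prime above $p$ is equivalent to the product of
those dividing $m$.  So $\Cl_0 = \Cl[2]$, and each nontrivial
element of this group is represented by a product of ramified
primes of norm $r > 1$, with $r \mid 6\ell$.  Some genus character
is nontrivial on this element.  If $\ell \mid r$, this is because
$(\frac{r}{p}) = -1$.  Otherwise $m \neq 19$, and it is because
\[ \leg{3}{17} = \leg{2}{29} = \leg{2}{37} = -1, \qquad
\leg{2}{3} = \leg{3}{31} = \leg{6}{31} = -1, \]
the last three symbols serving for $m = 186$.  Thus no element of
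order $2$ is a square, and $\Cl = \Cl[2] \times \Cl'$ with $\Cl'$
of odd order.
\\ \indent
Fix a prime $\PPP$ of $\overline{\Q}$ above $p$, and an element
$\tau$ of its inertia group which is nontrivial on $K$.  In
$\Gal(H/\Q)$ it is an involution, and it acts on $\Cl$ by
inversion.  Our CM points have $\#\Cl'$ images in $X^*$, so $\tau$
fixes one of these.  Hence there is a CM point $x \in X(H)$ with
\[ \tau x = w_{m'}x \quad \text{for some } m' \mid 6\ell. \]
\emph{Step 2: the algebra $\langle -mp,-m' \rangle$ is ramified at
$2$, $3$ and $p$.}  The point $x$ comes from an abelian surface
$A_{/\overline{\Q}}$ with an action of a maximal order of $B$.
Identify $\End^0_B(A)$ with $K$, writing $[a]$ for the element
which acts by $a$ on the tangent space.  The surface $A$ has good
reduction $\overline A$ at $\PPP$, and this is supersingular since
$p$ does not split in $K$.  So $B' = \End^0_B(\overline A)$ is the
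quaternion algebra ramified at $2$, $3$, $p$ and $\infty$.
\\ \indent
The relation $\tau x = w_{m'}x$ gives a $B$-linear isogeny $j: A
\ra A^{\tau}$ of degree $m'^2$.  Comparing actions on tangent
spaces, we find $[a]^{\tau} j = j\,[\overline a]$ for $a \in K$.
As $\tau$ lies in the inertia group, $A^{\tau}$ and $[a]^{\tau}$
have the same reductions as $A$ and $[a]$.  So $j$ reduces to an
element of $B'$ of reduced norm $m'$ which anticommutes with
$\sqrt{-mp}$.  Therefore $B' \cong \langle -mp,-m' \rangle$, as
claimed.  Ramification at $p$ means that $(\frac{m'}{p}) = -1$.
\\ \\
\emph{Step 3: a point on the twist.}  Let $z \in C(H)$ be the
image of $x$.  By Step 2, $\tau z = -z = \chi(\tau)z$.  If $q \mid
6\ell$ ramifies in $K$, the class of the prime above $q$ sends $z$
to $w_qz = (\frac{q}{p})z$, and $\chi$ takes the value
$(\frac{q}{p})$ on this class.  Also $\chi$ is trivial on $\Cl'$.
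It follows that $\Gal(H/\Q)$ acts through $\chi$ on
\[ y = \sum_{g \in \Cl'} gz. \]
The curve $X$ has a smooth proper model over $\Z_p$, to which the
action of $W$ extends \cite{Buzzard}.  As $p$ is odd, its quotient
by $W_p$ is a smooth model of $C$.  Modulo $\PPP$ we have $gz
\equiv \tau gz = -g^{-1}z$.  So the terms $g \neq 1$ cancel in
pairs, and
\[ y \equiv z \pmod{\PPP}. \]
\emph{Step 4: $y$ has infinite order.}  Suppose not.  Then $2y = y
- \tau y$ is a torsion point which reduces to $O$.  The
ramification index of $p$ in $H$ is $2 < p-1$, so $2y = O$.  Hence
$y$ is a $\Q$-rational fixed point of $w$.  It lies below a fixed
point of some $w_{m_0}$, with $m_0$ in the fifth column of the
table.  Since $y \equiv z$ and $W$ is abelian, the reduction of
$x$ is fixed by $w_{m_0}$.  It is also fixed by $w_{m'}$, since
$\tau x \equiv x$.
\\ \indent
The fixed locus of a $2$-group acting on a smooth $\Z_p$-scheme is
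smooth over $\Z_p$.  So $w_{m_0}$ and $w_{m'}$ have a common fixed
point in characteristic zero.  The stabilizer of such a point is
cyclic, so $m' = m_0$.  But $\langle -mp,-m_0 \rangle$ is split at
$2$ or at $3$ in every case: \\
$\bullet$ For $(m,m_0) = (51,51), (19,19), (19,57)$ it is split at
$2$, as $-mp \equiv 1 \pmod 4$ and $m_0$ is odd. \\
$\bullet$ For $(m,m_0) = (58,58), (37,37)$ it is split at $3$, as
both entries are $3$-adic units. \\
$\bullet$ For $(m,m_0) = (51,102), (186,93)$ the product $mm_0$ is
twice a square.  Over $\Q_3$ the algebra is therefore $\langle
-m,-2 \rangle$, and $-2$ is a square in $\Q_3$. \\
This contradicts Step 2. \qed

\begin{cor}
\label{often}
Let $p \equiv 1 \pmod 4$ be a prime which is a quadratic
nonresidue modulo at least one of $11$, $13$, $17$, $19$, $29$,
$31$, $37$.  Then there are infinitely many linearly disjoint
Galois extensions of $\Q$ with group $PSL_2(\F_p)$.
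\end{cor}
\noindent Proof: By Corollary \ref{main} and Hilbert's theorem we
may assume that $p$ satisfies (\ref{left}).  Then Theorem
\ref{rank} applies for some $\ell$, and we finish with Serre's
argument \cite[\S 5.4]{TGT}.  Let $Y \ra C(6,\ell,p)$ be the
covering of Theorem \ref{cover}, and $\Gamma$ a proper subgroup of
$PSL_2(\F_p)$.  Unramified coverings of an elliptic curve are
geometrically abelian, so $Y/\Gamma \ra C(6,\ell,p)$ is ramified
and $Y/\Gamma$ has genus at least $2$.  Let $F$ be any number
field.  By Faltings' theorem, all but finitely many rational
points of $C(6,\ell,p)$ are unramified and lift to no $F$-point of
any $Y/\Gamma$.  The fiber of $Y$ over such a point is a
$PSL_2(\F_p)$-extension of $\Q$ linearly disjoint from $F$.
Taking for $F$ the compositum of the extensions already found, we
conclude by induction. \qed
\\ \\
The primes covered by neither Corollary \ref{main} nor Corollary
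\ref{often} have density $\frac{1}{2048} + \frac{1}{32} \cdot
\frac{1}{1024} = \frac{17}{32768}$.  The corresponding density in
\cite{Clark}, under the hypothesis made there, is $\frac{5}{128}$.

\begin{thebibliography}{99}

\bibitem{BL} D. J. Bernstein and T. Lange, \emph{Faster addition
and doubling on elliptic curves}, ASIACRYPT 2007, Lecture Notes in
Comput. Sci. 4833, 29--50.

\bibitem{Birch} B. J. Birch, \emph{Heegner points of elliptic
curves}, Symposia Math. 15 (1975), 441--445.

\bibitem{Buzzard} K. Buzzard, \emph{Integral models of certain
Shimura curves}, Duke Math. J. 87 (1997), 591--612.

\bibitem{Clark} P. L. Clark, \emph{Galois groups via Atkin-Lehner
twists}, Proc. Amer. Math. Soc. 135 (2007), 617--624.

\bibitem{Clark2} P. L. Clark, \emph{An ``anti-Hasse principle''
for prime twists}, arXiv:math/0609465.

\bibitem{CV} P. L. Clark and J. Voight, \emph{Algebraic curves
uniformized by congruence subgroups of triangle groups},
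arXiv:1506.01371.

\bibitem{Deligne} P. Deligne, \emph{Travaux de Shimura},
S\'eminaire Bourbaki, exp. 389, Lecture Notes in Math. 244 (1971),
123--165.

\bibitem{DW} M. Dettweiler and S. Wewers, \emph{Variation of local
systems and parabolic cohomology}, Israel J. Math. 156 (2006),
157--185.

\bibitem{Ellenberg} J. S. Ellenberg, \emph{Endomorphism algebras
of Jacobians}, Adv. Math. 162 (2001), 243--271.

\bibitem{GR} J. Gonz\'alez and V. Rotger, \emph{Non-elliptic
Shimura curves of genus one}, J. Math. Soc. Japan 58 (2006),
927--948.

\bibitem{Macbeath} A. M. Macbeath, \emph{Generators of the linear
fractional groups}, Proc. Sympos. Pure Math. 12 (1969), 14--32.

\bibitem{Malle0} G. Malle, \emph{Genus zero translates of three
point ramified Galois extensions}, Manuscripta Math. 71 (1991),
97--111.

\bibitem{Malle} G. Malle, \emph{Polynome mit Galoisgruppen
$PGL_2(p)$ und $PSL_2(p)$ \"uber $\Q(t)$}, Comm. Algebra 21
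(1993), 511--526.

\bibitem{MR} B. Mazur and K. Rubin, \emph{Ranks of twists of
elliptic curves and Hilbert's tenth problem}, Invent. Math. 181
(2010), 541--575.

\bibitem{Mestre} J.-F. Mestre, \emph{Familles de courbes
hyperelliptiques \`a multiplications r\'eelles}, Arithmetic
Algebraic Geometry (Texel, 1989), Progr. Math. 89 (1991),
193--208.

\bibitem{Ogg} A. P. Ogg, \emph{Real points on Shimura curves},
Arithmetic and Geometry I, Progr. Math. 35 (1983), 277--307.

\bibitem{OpenAI} OpenAI, \emph{Goldfeld's analytic density
conjecture and the $2$-converse for elliptic curves}, preprint,
2026, github.com/openai/math.

\bibitem{TGT} J.-P. Serre, \emph{Topics in Galois Theory}, Jones
and Bartlett, 1992.

\bibitem{Shih} K.-y. Shih, \emph{On the construction of Galois
extensions of function fields and number fields}, Math. Ann. 207
(1974), 99--120.

\bibitem{Stankewicz} J. Stankewicz, \emph{Twists of Shimura
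curves}, arXiv:1208.3594.

\bibitem{Volklein} H. V\"olklein, \emph{Groups as Galois Groups},
Cambridge University Press, 1996.

\bibitem{Zywina} D. Zywina, \emph{The inverse Galois problem for
$PSL_2(\F_p)$}, Duke Math. J. 164 (2015), 2253--2292.

\end{thebibliography}

\end{document}
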